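# Speeds of first and second sound in a dilute 3D Bose gas, from the compressible regime through the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two sounds of a compressible Bose fluid are usually described by Hartree–Fock formulas. These have relative errors of order $\epsilon^{1/2}$, where $\epsilon$ is the ratio of the scattering length to the thermal wavelength, and they fail near the transition. Here, we derive expressions for both hydrodynamic speeds with relative errors of order $\epsilon^2$, up to logarithms, uniformly from any fixed fraction of the critical temperature through the critical point. Fluctuations enter first sound only through the superfluid density, and second sound only through the superfluid density and the compressibility. Away from the transition, we obtain both speeds in closed form, complete through order $\epsilon$. Near the transition, we express them through two known universal functions.

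---

A superfluid at nonzero temperature supports two sounds, whose speeds in Landau's two-fluid model [1] are fixed by the equation of state and by the superfluid and normal densities, $n_s$ and $n_n$. In a dilute Bose gas these inputs can be calculated. Hilker *et al.* [2] observed both sounds in a homogeneous 3D gas of $^{39}$K and compared their speeds with the Hartree–Fock (HF) result [3,4]

$$
mc_{\rm I}^2=\chi(z)k_BT+2gn_n,\qquad mc_{\rm II}^2=gn_s. \tag{1}
$$

Here $g=4\pi\hbar^2a/m$, $a$ is the scattering length, and $\chi(z)=5g_{5/2}(z)/[3g_{3/2}(z)]$ with $z=e^{-gn_s/k_BT}$. Their comparison took $n_s$ from Popov theory, which is not valid near the critical temperature $T_c$.

Several works go beyond Eq. (1) by combining mean-field or one-loop thermodynamics with Landau's quasiparticle formula for $n_n$ [5–7]. The closest is that of Verney, Pitaevskii and Stringari [7], who found $mc_{\rm II}^2\simeq n_s(\partial\mu/\partial n)_T$. Such treatments omit two-loop terms, and at $T_c$ the theory of Ref. [7] gives a jump in $n_s$ and a divergent compressibility. A functional renormalization-group calculation [8] reaches the transition, but relies on a truncation. The collisionless crossover has been studied at the HF level [9]. In two dimensions, Ozawa and Stringari [10] obtained the speeds from the universal functions of a classical field, an idea that we also use.

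Here, we obtain both 3D speeds with a controlled error throughout the compressible regime, including the critical region. We use the reduction of the gas to a classical field [11,12], the universal functions of that field [13], and its two-loop stiffness, first calculated in other variables in Ref. [14]. The new results are the uniform formulas (2)–(4) and their consequences (6), (7) and (9). They are asymptotic results of effective field theory, derived in the Supplemental Material.

We set $\hbar=m=k_B=1$ and $\lambda=\sqrt{2\pi/T}$, and define

$$
\epsilon=\frac a\lambda,\qquad n_*=\frac{\zeta(3/2)}{\lambda^3},\qquad \Delta=n-n_*,\qquad w=\frac{\Delta}{n_*},\qquad \mu'=\Big(\frac{\partial\mu}{\partial n}\Big)_T,
$$

with $\chi\equiv\chi(1)=0.856$. We let $\epsilon\to0$ with $-K\epsilon\le w\le K$ for any fixed $K$. This range covers the superfluid phase above any fixed fraction of $T_c$, and both sides of the critical region. All error estimates are understood up to powers of $\ln\epsilon$.

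Our central result is that, uniformly in this range,

$$
c_{\rm I}^2=\chi T\,\frac{n_*}{n_n}+g\left[2n_n-\frac53n_s-(n_*-n_n)\left(\frac56+\frac{n_s}{3n_*}\right)\right]+O(\epsilon^2T), \tag{2}
$$

$$
c_{\rm II}^2=n_s\mu'\left[1-\frac{n_n(4g-\mu')}{c_{\rm I}^2}+O(\epsilon^2)\right], \tag{3}
$$

where $n_s$, $n_n$ and $\mu'$ are the true equilibrium values. The superfluid and normal velocities in the two modes obey

$$
\frac{v_s}{v_n}\bigg|_{\rm I}=\frac{2gn_n}{c_{\rm I}^2}\,[1+O(\epsilon)],\qquad
\frac{v_n}{v_s}\bigg|_{\rm II}=-\frac{2gn_s}{c_{\rm I}^2}\,[1+O(\epsilon)]. \tag{4}
$$

The mode structure seen in Ref. [2], with mostly normal motion in first sound and mostly superfluid motion in second sound, therefore persists up to $T_c$.

Although $\mu'$ is singular at the transition, it cancels from Eq. (2). Given $n$, $T$ and $a$, first sound alone thus determines the superfluid fraction with an absolute error $O(\epsilon^2)$. Second sound then determines the compressibility through Eq. (3). This removes the need for a model of $n_s$.

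We next evaluate the speeds outside the critical region. There the fluctuations are controlled by

$$
y=\frac{T}{2\pi}\sqrt{\frac g\Delta}=\sqrt{\frac{4\pi\epsilon}{\zeta(3/2)\,w}}.
$$

With $h=2\zeta(1/2)\,\epsilon=-2.921\,\epsilon$, we find at fixed $w>0$

$$
\begin{aligned}
n_s/\Delta&=1+\tfrac43y-2(\ln3-1)y^2+h+O(\epsilon^{3/2}),\\
\mu'/g&=1-y+2y^2-3h+O(\epsilon^{3/2}).
\end{aligned}\tag{5}
$$

Writing $\rho=\zeta(3/2)^2/\zeta(5/2)=5.087$, the speeds are

$$
\begin{aligned}
\frac{c_{\rm I}^2}{\chi T}&=1+\tfrac43wy+\Big[\tfrac{16}9w-2(\ln3-1)\Big]wy^2+wh+\Big(\tfrac{12}5-2w\Big)\rho\,\epsilon+O(\epsilon^{3/2})\\
&\simeq1+2.924\sqrt{w\epsilon}+(11.26-4.54\,w)\,\epsilon,
\end{aligned}\tag{6}
$$

$$
\begin{aligned}
\frac{c_{\rm II}^2}{g\Delta}&=1+\tfrac13y+\Big(\tfrac83-2\ln3\Big)y^2-2h-\tfrac{18}5\rho\,\epsilon+O(\epsilon^{3/2})\\
&\simeq1+0.731\sqrt{\epsilon/w}+(2.26/w-12.47)\,\epsilon .
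\end{aligned}\tag{7}
$$

The square-root terms are implicit in one-loop theory, while the complete terms of order $\epsilon$ require two loops. Equation (1) already deviates at the square-root order. It gives 3.102 in place of 2.924 in Eq. (6), and $4y/3$ in place of $y/3$ in Eq. (7). For $\epsilon=0.005$ and $w=0.6$ it overestimates $c_{\rm II}^2$ by about 20%.

Near $T_c$ the expansion in $y$ fails, but Eqs. (2) and (3) still hold. Their inputs follow from the classical-field density and stiffness functions, $\Lambda(X)$ and $f_s(X)$, computed by Monte Carlo in Ref. [13]. Here $X$ is the scaled distance from the transition, and $\Lambda(0)=f_s(0)=0$. With relative errors $O(\epsilon^2)$,

$$
n-n_c=gT^2\big[(1-8h)\Lambda+hX\big],\qquad n_s=(1-6h)\,gT^2f_s,\qquad \frac g{\mu'}=(1+2h)\Lambda'+h. \tag{8}
$$

The critical density is $n_c=n_*-CgT^2+O(\epsilon^2n_*)$, with $C=0.0144(2)$ [12]. For bounded $X$, the leading terms are

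$$
\frac{c_{\rm I}^2}{\chi T}=1+\left[\frac{12}5\rho+\frac{16\pi^3}{\zeta(3/2)}\,(C+f_s-\Lambda)\right]\epsilon+O(\epsilon^2),\qquad
c_{\rm II}^2=g^2T^2\,\frac{f_s}{\Lambda'}\,[1+O(\epsilon)]. \tag{9}
$$

In this region $c_{\rm II}^2/(gn_s)$ tends to $1/\Lambda'(X)$, so Eq. (1) misses even the leading term, however weak the interactions. Since $f_s\propto X^{0.67}$ [15] while $\Lambda$ is linear near $X=0$, first sound has a cusp-shaped local minimum at the transition, where

$$
c_{\rm I}^2(T_c)=\chi T_c\,\big[1+14.94(4)\,\epsilon+O(\epsilon^2)\big].
$$

Finally, we consider the conditions of Ref. [2]: $T=97$ nK, $a=480\,a_0$ and central density $5.8\ \mu{\rm m}^{-3}$. These give $\epsilon=0.028$, $w=0.61$ and $y=0.47$.

| | $c_{\rm I}$ (mm/s) | $c_{\rm II}$ (mm/s) |
|---|---|---|
| Eq. (1), as evaluated in Ref. [2] | 5.0 | 1.7 |
| Eqs. (6) and (7) | 5.4 | 1.3 |
| Eqs. (2) and (3), unexpanded, with Eq. (5) | 4.9 | 1.6 |
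| Resonances near 40 and 14 Hz [2] | ≈5.6 | ≈2.0 |

Our two evaluations differ only by higher-order terms, so their spread shows that the series is not yet accurate at this coupling. We do not claim a better fit to these data, and the observed second sound lies above both estimates. The experiment also had soft walls and a mean free path of 0.15 times the box length, whereas we treat a uniform gas in the long-wavelength limit.

In conclusion, we have obtained the speeds and mode structure of both sounds in a compressible Bose fluid with errors that remain controlled through the transition. The speeds give direct access to the superfluid density and the compressibility. It would be interesting to extend this accuracy to the damping, and to the hybridization region $T\sim gn$, neither of which is covered here.

---

# Supplemental Material

Section I puts the two-fluid equations in a convenient exact form. Section II supplies the thermodynamics, including Eqs. (5) and (8). Section III derives the speeds and modes. The two-loop integrals are evaluated in Appendix A.

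We write $p_*=\zeta(5/2)T/\lambda^3$, so that $\chi T=5p_*/(3n_*)$, and repeatedly use

$$
gn_*=2\zeta(3/2)\,\epsilon T,\qquad gT^2=\frac{16\pi^3}{\zeta(3/2)}\,\epsilon\,n_*.
$$

## I. Exact two-fluid equation for the velocities

Let $F(n,T)$ be the free-energy density, $s=-F_T$ the entropy density and $c_V=-TF_{TT}$. For a plane wave of speed $c$, Landau's linearized equations are

$$
c\,\delta n=n_sv_s+n_nv_n,\qquad c\,\delta s=sv_n,\qquad cv_s=\delta\mu,\qquad cv_n=\delta\mu+\frac s{n_n}\delta T.
$$

They are closed by $\delta T=(T/c_V)(\delta s+F_{nT}\,\delta n)$ and $\delta\mu=\mu'\delta n+F_{nT}\,\delta T$. Define

$$
u^2=\frac{Ts^2}{n_nc_V},\qquad \gamma=\frac{TsF_{nT}}{n_nc_V},\qquad B=\mu'+\frac{\gamma^2n_n}{u^2},\qquad G=B+\gamma. \tag{S1}
$$

Eliminating the scalar perturbations gives

$$
c^2\begin{pmatrix}v_n\\v_s\end{pmatrix}=
\begin{pmatrix}u^2+(2G-B)n_n&Gn_s\\Gn_n&Bn_s\end{pmatrix}
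\begin{pmatrix}v_n\\v_s\end{pmatrix}. \tag{S2}
$$

The determinant of this matrix yields the exact relation

$$
c_{\rm I}^2c_{\rm II}^2=n_s\mu'u^2. \tag{S3}
$$

## II. Thermodynamics of the dilute gas

### A. Reduction to a classical field

Integrating out the nonzero Matsubara frequencies leaves a classical field with the dimensionally regularized action

$$
S=\frac1T\int d^3r\left[\frac Z2|\nabla\psi|^2-\mu_3|\psi|^2+\frac{g_3}2|\psi|^4\right].
$$

We use the matching results of Ref. [12], Eqs. (3.5), (3.14) and (3.24):

$$
Z=1+O(\epsilon^2),\qquad \frac{g_3}g=1-6h+O(\epsilon^2),\qquad \frac{\partial\mu_3}{\partial\mu}=1-2h+O(\epsilon^2). \tag{S4}
$$

With the Hartree-shifted chemical potential $\tilde\mu=\mu-2gn_*$, one has $\mu_3=(1-2h)\tilde\mu+O(\epsilon^2T)$.

Without interactions, the nonzero modes contribute the regular part of the ideal-gas pressure, $p_*+n_*\mu+(h/2g)\mu^2+\dots$. The Hartree interaction replaces $\mu$ by $\tilde\mu$ and adds $gn_*^2$. Thus

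$$
p=p_*+gn_*^2+n_*\tilde\mu+P,\qquad P=\frac h{2g}\tilde\mu^2+p_3+r(T)+O(\epsilon^3p_*), \tag{S5}
$$

where $p_3$ is the pressure of the classical field and $r=O(\epsilon^2p_*)$.

This description also holds deep in the condensed phase, as power counting shows. The background enters the nonzero-mode diagrams through $g|\psi|^2/T$ and $\tilde\mu/T$, both of which are $O(\epsilon)$ in our range. These modes have no infrared singularities, so a diagram with $L$ loops and $j$ such insertions is $O(\epsilon^{L-1+j}p_*)$.

At order $\epsilon^2$, the diagrams with $j=2$ give the terms in $h$, those with $j=1$ give the shift of $\mu_3$, and those with $j=0$ give $r(T)$. The omitted terms change $n$ by $O(\epsilon^2n_*)$ and $\mu'$ by a relative $O(\epsilon^2)$. A gradient correction needs at least two vertices, so $n_s$ equals the classical stiffness up to a relative $O(\epsilon^2)$. Near the transition, relative errors refer to distances measured from the true critical point.

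Differentiating Eq. (S5), with $n_3=\partial p_3/\partial\mu_3$, gives

$$
\Delta=\frac hg\tilde\mu+(1-2h)n_3+O(\epsilon^2n_*),\qquad
\frac1{\mu'}=\left[\frac hg+(1-2h)^2\frac{\partial n_3}{\partial\mu_3}\right][1+O(\epsilon^2)]. \tag{S6}
$$

### B. Universal functions and their expansions

Rescaling lengths by $(g_3T)^{-1}$ leaves the single parameter $X=(\mu_3-\mu_{3c})/(g_3T)^2$. Hence [13]

$$
n_3=g_3T^2\,[\Lambda(X)-C],\qquad n_s=g_3T^2f_s(X). \tag{S7}
$$

The constant $C$ is $-12$ times the lattice result $\kappa=-0.001198(17)$ quoted in Ref. [12]. The specific-heat exponent of the 3D XY class is negative, $\alpha\simeq-0.015$ [15]. The positive function $\Lambda'$ is therefore finite and continuous at $X=0$.

Inserting Eqs. (S4) and (S7) in Eq. (S6) gives Eq. (8).

For large $X$, Appendix A gives the classical free energy and stiffness,

$$
f_3=\frac{g_3n_3^2}2-\frac{2T}{3\pi}(g_3n_3)^{3/2}+\frac{g_3^2T^2}{2\pi^2}\,n_3\,(\ln n_3+{\rm const})+\dots, \tag{S8}
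$$

$$
\frac{n_s}{n_3}=1+\frac43y_3-2(\ln3-1)y_3^2+O(y_3^3), \tag{S9}
$$

where $y_3=(T/2\pi)\sqrt{g_3/n_3}$. Two derivatives of Eq. (S8) give $\partial\mu_3/\partial n_3=g_3[1-y_3+2y_3^2+O(y_3^3)]$.

At fixed $w>0$ we have $\tilde\mu=g\Delta[1+O(y)]$. Equation (S6) then gives $n_3=\Delta[1+h+O(\epsilon^{3/2})]$, and Eq. (5) follows.

### C. Estimates uniform through the transition

Let $f(\Delta,T)$ be the Legendre transform of $P$ with respect to $\tilde\mu$. Then

$$
F=-p_*+W,\qquad W=gn_*(2n-n_*)+f(\Delta,T), \tag{S10}
$$

with $\partial_\Delta f=\tilde\mu$ and $\partial_\Delta^2f=\mu'$. Let $D=T\partial_T$ at fixed $\Delta$, and define

$$
n_1=\frac{2T}{3\pi}\sqrt{g\max(\Delta,0)}=O(\epsilon^{1/2}n_*).
$$

The following estimates hold uniformly:

$$
\begin{aligned}
\tilde\mu&=g\Delta-\tfrac32gn_1+O(\epsilon^2T), & D\tilde\mu&=-\tfrac32gn_1+O(\epsilon^2T),\\
Df&=-g\Delta n_1+O(\epsilon^2p_*), & D^2f&=-g\Delta n_1+O(\epsilon^2p_*),\\
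n_n&=n_*-n_1+O(\epsilon n_*), & (\mu'-g)\,n_1&=O(\epsilon gn_*),\qquad \mu'=O(g).
\end{aligned}\tag{S11}
$$

*Large $X$.* The first two terms of $f$ are $g\Delta^2/2-g\Delta n_1$. Since $Dn_1=n_1$, they give the explicit terms in the first two lines.

The rest of $f$ consists of a function of $T$ of size $\epsilon^2p_*$, and of $g^2T^2\Delta$ and $hg\Delta^2$ multiplied by logarithms and series in $y$. These terms are $O(\epsilon^2p_*)$, their $\Delta$-derivatives are $O(\epsilon^2T)$, and $D$ preserves these orders. The last line follows from Eqs. (S6), (S8) and (S9), using $yn_1=gT^2/(3\pi^2)=O(\epsilon n_*)$.

*Bounded $X$.* Here $\Delta$, $n_1$ and $n_s$ are $O(\epsilon n_*)$, and $\tilde\mu=O(\epsilon^2T)$. Also $\mu'=O(g)$, because $\Lambda'$ is bounded away from zero. It remains to bound the temperature derivatives. With $\partial_T$ taken at fixed $\tilde\mu$,

$$
Df=-T\partial_TP,\qquad D\tilde\mu=-\mu'\,T\partial_T\Delta,\qquad D^2f=-(T\partial_T)^2P+\mu'(T\partial_T\Delta)^2.
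$$

These contain no derivative of $\Lambda$ beyond the first, and $\Lambda'$ is bounded. Equations (S5)–(S7) then give $T\partial_T\Delta=O(\epsilon n_*)$, while $T\partial_TP$ and $(T\partial_T)^2P$ are $O(\epsilon^2p_*)$. This establishes Eq. (S11).

## III. Speeds and modes

### A. Coupling between the two fluids

Let $\Theta=T\partial_T$ at fixed $n$, so that $\Theta=D-\frac32n_*\partial_\Delta$. By Eq. (S11), all first and second derivatives of $W$ are $O(\epsilon p_*)$ when $n$ and $T$ are measured in units of $n_*$ and $T$. We have

$$
s=\frac{5p_*}{2T}-W_T,\qquad c_V=\frac{15p_*}{4T}-TW_{TT}. \tag{S12}
$$

Hence $s/c_V=2/3+O(\epsilon)$, $u^2$ is of order $T$, $\gamma=O(g)$, and $B=\mu'+O(\epsilon g)$.

From $\mu=2gn_*+\tilde\mu$ we obtain $TF_{nT}=3gn_*-\frac32n_*\mu'+D\tilde\mu$. Equations (S1) and (S11) then give

$$
\begin{aligned}
n_nG&=2gn_*+(n_n-n_*)\mu'+\tfrac23D\tilde\mu+O(\epsilon gn_*)\\
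&=2g(n_*-n_1)+O(\epsilon gn_*).
\end{aligned}
$$

Therefore

$$
G=2g\,[1+O(\epsilon)]. \tag{S13}
$$

The corrections of order $\epsilon^{1/2}$ cancel, and the coupling keeps its HF value even in the critical region.

### B. Second sound and the eigenmodes

In Eq. (S2), the upper-left entry is of order $T$ and the other three are $O(\epsilon T)$. The larger eigenvalue thus equals the upper-left entry up to $O(\epsilon^2T)$:

$$
c_{\rm I}^2=u^2+n_n(4g-\mu')+O(\epsilon^2T). \tag{S14}
$$

Substituting for $u^2$ in Eq. (S3) gives Eq. (3). Because Eq. (S3) is exact, the relative error stays uniform as $n_s\to0$.

The second row of Eq. (S2) at $c=c_{\rm I}$ and the first row at $c=c_{\rm II}$, together with Eq. (S13), give Eq. (4).

### C. First sound

Expanding $Ts^2/c_V$ with Eq. (S12) gives

$$
n_nu^2=\tfrac53p_*+\tfrac49(\Theta^2-4\Theta)W+O(\epsilon^2p_*).
$$

Using $\Theta n_*=\frac32n_*$ and Eq. (S10), we have exactly

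$$
\tfrac49(\Theta^2-4\Theta)W=-2gn_*^2-\tfrac{10}3gn_*\Delta+\tfrac49(D^2-4D)f-\tfrac43n_*D\tilde\mu+\tfrac53n_*\tilde\mu+n_*^2\mu'.
$$

Inserting Eq. (S11),

$$
n_nu^2=\tfrac53(p_*-gn_*\Delta)-2gn_*^2+n_*^2\mu'+gn_1\left(\tfrac43\Delta-\tfrac12n_*\right)+O(\epsilon^2p_*).
$$

According to Eq. (S14), we must add $n_n^2(4g-\mu')$ to obtain $n_nc_{\rm I}^2$. The compressibility then appears only in the combination

$$
\mu'(n_*^2-n_n^2)=2gn_*n_1+O(\epsilon^2p_*),
$$

so it drops out. Since $4gn_n^2-2gn_*^2=2gn_n^2-4gn_*n_1+O(\epsilon^2p_*)$, we find

$$
n_nc_{\rm I}^2=\tfrac53(p_*-gn_*\Delta)+2gn_n^2+gn_1\left(\tfrac43\Delta-\tfrac52n_*\right)+O(\epsilon^2p_*). \tag{S15}
$$

We now divide by $n_n$. In terms proportional to $g$ we may drop $n_1^2$, and may set $n_1=n_*-n_n$ and $\Delta=n_s-n_1$. Each step changes $c_{\rm I}^2$ by $O(\epsilon^2T)$, and the result is Eq. (2).

### D. Explicit forms

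At fixed $w$, Eq. (5) gives

$$
\frac{n_n}{n_*}=1-w\left[\tfrac43y-2(\ln3-1)y^2+h\right]+O(\epsilon^{3/2}).
$$

The bracket in Eq. (2) is $n_*[2-5w/3+O(\epsilon^{1/2})]$, and $gn_*/(\chi T)=6\rho\epsilon/5$. Expanding $n_*/n_n$ gives Eq. (6).

The bracket in Eq. (3) is $1-18\rho\epsilon/5+O(\epsilon^{3/2})$. Multiplying it by the two series in Eq. (5) gives Eq. (7).

For bounded $X$, the bracket in Eq. (2) is $2n_*+O(\epsilon n_*)$, and $n_*-n_n=gT^2(C+f_s-\Lambda)+O(\epsilon^2n_*)$. Together with Eqs. (3) and (8), this gives Eq. (9).

For comparison, Popov theory has a condensate density $n_0=\Delta+(T/2\pi)\sqrt{gn_0}$ in the classical limit, and Landau's formula gives $n_s=\Delta+(2T/3\pi)\sqrt{gn_0}$. Its $y^2$ coefficient in $n_s/\Delta$ is thus $+2/3$, whereas the correct value is $-2(\ln3-1)=-0.197$.

## Appendix A: Two-loop free energy and stiffness of the classical field

We write $\psi=\sqrt{n_3(1+\eta)}\,e^{i\theta}$, with $n_3$ fixed and $\eta$ of zero spatial mean. The Jacobian is constant, and the constraint removes tadpoles. With $\sigma=n_3/T$ and $M^2=4g_3n_3$, the fluctuation action is

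$$
S=\sigma\int\left[\frac{(\nabla\eta)^2}{8(1+\eta)}+\frac{M^2\eta^2}8+\frac{1+\eta}2(\nabla\theta)^2\right].
$$

The $\eta$ and $\theta$ propagators are $4/[\sigma(k^2+M^2)]$ and $1/(\sigma k^2)$. The loop parameter is $M/(4\pi\sigma)=y_3$.

**Integrals.** We work in $d$ dimensions, with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and $x_i=k_i^2$. Let $A=\int(k^2+M^2)^{-1}$. Let $H_j$ be the two-loop integral of three propagators, of which $j$ have mass $M$ and the rest are massless. Evaluating these in position space gives, for $d\to3$ and $j\ge1$,

$$
A=-\frac M{4\pi},\qquad H_j=\frac1{16\pi^2}\left[\frac1{2(3-d)}-\ln(jM)+{\rm const}\right], \tag{A1}
$$

with a constant independent of $j$. After partial fractions, all other integrals reduce by two rules:

- A term vanishes if it has no massive denominator, fewer than two denominators, or exactly two of which one is massless.
- For a polynomial divided by $(x_1+M^2)(x_2+M^2)$, replace $x_3$ by $x_1+x_2$ and $x_3^2$ by $(x_1+x_2)^2+4x_1x_2/d$. Then set $x_1=x_2=-M^2$ and multiply by $A^2$. Additional factors $1/x_1$ and $1/x_2$ are evaluated at the same point.

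**Free energy.** The one-loop term of $f_3/T$ is $-M^3/(12\pi)$. The two-loop term $\phi_2$ comes from the $\eta^4$ vertex, from two $\eta^3$ vertices, each equal to $-\sigma(x_1+x_2+x_3)/8$, and from two $\eta\theta\theta$ vertices:

$$
\begin{aligned}
\sigma\phi_2&=-2M^2A^2-\frac1{12}\iint\frac{(x_1+x_2+x_3)^2}{\prod_i(x_i+M^2)}-\iint\frac{(\mathbf k_1\cdot\mathbf k_2)^2}{x_1x_2(x_3+M^2)}\\
&=-2M^2A^2-\tfrac1{12}\big(9M^4H_3-21M^2A^2\big)-\tfrac14M^4H_1\\
&=-\tfrac14\big(M^2A^2+3M^4H_3+M^4H_1\big).
\end{aligned}\tag{A2}
$$

The pole is proportional to $n_3$ and is absorbed in $\mu_3$. The logarithm gives Eq. (S8).

**Stiffness.** For fixed $\eta$ the phase is Gaussian. The energy of a phase twist is therefore that of a conductor with local conductivity $1+\eta$, as in Leggett's argument [16], and we can use the weak-contrast expansion of Ref. [17].

Let $\Pi$ be the longitudinal projector, with $\Pi=0$ at zero momentum. For a mean gradient $\mathbf q$, the minimizing gradient is $(1+\Pi\eta)^{-1}\mathbf q$. Averaging over $\eta$ and over the direction of $\mathbf q$ gives, through two loops,

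$$
d\left(1-\frac{n_s}{n_3}\right)=\langle\eta^2\rangle-I_3+I_4,\qquad I_3={\rm tr}\langle\eta\Pi\eta\Pi\eta\rangle,\qquad I_4={\rm tr}\langle\eta\Pi\eta\Pi\eta\Pi\eta\rangle. \tag{A3}
$$

The variance is $8/\sigma$ times the $M^2$-derivative of the fluctuation part of $f_3/T$. Since $\phi_2\propto M^{2d-2}$,

$$
\langle\eta^2\rangle=\frac{4A}\sigma-\frac{2(d-1)}{\sigma^2}\big(A^2+3M^2H_3+M^2H_1\big). \tag{A4}
$$

For the remaining integrals we set $M=1$ and $\Sigma=x_1+x_2$. The tree-level three-point function of $\eta$ is $8(\Sigma+x_3)/[\sigma^2\prod_i(x_i+1)]$, and the trace gives $(x_3-\Sigma)^2/(4x_1x_2)$. Thus

$$
\sigma^2I_3=2\iint\frac{(\Sigma+x_3)(x_3-\Sigma)^2}{x_1x_2\prod_i(x_i+1)}.
$$

Dividing the numerator by $x_3+1$ leaves the quotient $x_3^2-(\Sigma+1)x_3+1+\Sigma-\Sigma^2$ and the remainder $R(\Sigma)=(\Sigma-1)(\Sigma+1)^2$.

The quotient contributes $(4/d-3)A^2$ to the integral. In the remainder, partial fractions in $x_1$ and $x_2$ give

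$$
R(0)H_1-2R(-1)H_2+R(-2)H_3=-H_1-3H_3,
$$

together with $2\iint(3-x_1)/[(x_2+1)(x_3+1)]=10A^2$. Hence

$$
\sigma^2I_3=(14+8/d)A^2-2H_1-6H_3. \tag{A5}
$$

In $I_4$, one of the three Gaussian contractions puts zero momentum through the middle projector and vanishes. The other two give

$$
\sigma^2I_4=16\iint\frac1{(x_1+1)(x_2+1)}\left[\frac{(\mathbf k_1\cdot\mathbf k_3)^2}{x_1x_3}+\frac{(\mathbf k_1\cdot\mathbf k_3)(\mathbf k_2\cdot\mathbf k_3)(\mathbf k_1\cdot\mathbf k_2)}{x_1x_2x_3}\right].
$$

With $t=x_1-x_2$, the two terms in the bracket are

$$
\frac{x_3+2t+t^2/x_3}{4x_1},\qquad \frac{x_3^2-\Sigma x_3-t^2+\Sigma t^2/x_3}{8x_1x_2}.
$$

They contribute $A^2/2+H_1/4$ and $A^2/(2d)+H_1/4$, respectively, so

$$
\sigma^2I_4=(8+8/d)A^2+8H_1. \tag{A6}
$$

Collecting Eqs. (A3)–(A6) and restoring $M$,

$$
d\left(1-\frac{n_s}{n_3}\right)=\frac{4A}\sigma+\frac{-2(d+2)A^2-6(d-2)M^2H_3+2(6-d)M^2H_1}{\sigma^2}.
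$$

The poles cancel, as they must for a relation between two physical quantities. By Eq. (A1), the last numerator tends to $(-10+6\ln3+4)M^2/(16\pi^2)$. Therefore

$$
3\left(1-\frac{n_s}{n_3}\right)=-4y_3+6(\ln3-1)\,y_3^2+O(y_3^3),
$$

which is Eq. (S9).
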